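\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,fullpage,hyperref}

\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\FF{\mathcal F}
\def\one{\mathbbm 1}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\k{\kappa}
\def\r{\rho}
\def\vp{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Self-organized linkage networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that reinforcement on a fixed population of neurons can create a scale-free small world without any heavy-tailed input. Signals travel through $d$-dimensional layers and strengthen the synapses that they use, and the reach of a neuron is proportional to the power $\b$ of its own firing rate. Starting from equal weights and arbitrarily weak bounded disorder, the dynamics converges to a tree. This tree is scale-free if and only if $\b d>1$. In that case, firing rates obey Zipf's law, the degree exponent is $2+1/(\b d-1)$, and typical distances are $2\log\log N/\log(\b d)+O(1)$.
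\end{abstract}

\maketitle

\section{Motivation}
Studies of neural, social and technological networks keep returning to four observations:
\begin{itemize}
\item \emph{scale-free}: the fraction of nodes with degree above $s$ decays like a power of $s$;
\item \emph{small world}: typical nodes are joined by paths of subpolynomial length;
\item \emph{geometric clustering}: a link is more likely if its endpoints are close;
\item \emph{hierarchies}: hubs attach to still larger hubs, even over long distances.
\end{itemize}
Preferential attachment explains such features through the arrival of new nodes \cite{BA,JM}. The \emph{tabula rasa} picture of neural development \cite{KSM} is different. There, the neurons are given, all contacts are available at the start, and usage decides which of them become functional. Heydenreich and Hirsch \cite{HH22} ask whether a simple reinforcement mechanism of this kind can give rise to the scale-free and small-world properties.

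The standard graph-based P\'olya urns are discouraging in this respect. Very strong reinforcement leaves finite islands \cite{HHKR,HHK}, while weak reinforcement retains every edge \cite{CH}. Two positive results are known for layered graphs. In \cite{HH19}, reinforcement leads to logarithmic distances, provided that the nodes carry heavy-tailed fitnesses and that their ranges are prescribed to grow exponentially with the layer. That paper poses the problem of obtaining the growing range from self-organization, and of passing to layers of higher dimension. In the \emph{extremal linkage network} of \cite{HH22}, each node links to the fittest visible node of the next layer, and its range equals its own Fr\'echet fitness. This static model is scale-free when the tail index $\delta$ of the fitness is less than $1$. Both constructions thus take a power law with infinite mean as an input.

In the present work, we remove this input. Our model combines two rules. Synapses are reinforced linearly by the signals that they carry, and the range of a neuron is determined by its \emph{own firing rate}. All neurons have the same spontaneous activity, all synapses have the same initial weight, and the fitnesses may, for instance, be uniform on $[1,1+\e]$. We show that the dynamics converges, and we locate a sharp threshold above which the limit has all four features listed above. The simplest choice, a range that is linear in the firing rate, lies above the threshold in every dimension $d\ge2$. It yields the degree exponent $2+1/(d-1)$, with no parameter to tune.

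The source of the power law is that signals are conserved. Suppose that a neuron of activity $a$ sees about $a^\g$ nodes, where $\g>1$. Since such neurons select the fittest node in sight, their targets have density about $a^{-\g}$. Each target therefore collects activity about $a^\g$, through about $a^{\g-1}$ synapses. This suggests Zipf's law for the activities and the tail index $\g/(\g-1)$ for the degrees. However, it only concerns the lacunary sequence of scales $a,a^\g,a^{\g^2},\dots$, and it ignores that the activities form a dependent field with no monotonicity. The main part of the proof shows that all intermediate scales are populated.

The idea that a constant flux of mass through the scales produces a power law is familiar from aggregation with injection \cite{TNT,CRZ,FLNV}. For a different mechanism leading to scale-free networks without growth, see \cite{LHP}. We take the layered architecture and the form of the reinforcement from \cite{HH19}, and the picture of linking to the fittest visible node from \cite{HH22}. The new ingredient is the feedback from activity to range.

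\section{Model and results}
Fix $d\ge1$ and $\b>0$, and put
$$\g:=\b d.$$
The nodes are the pairs $(x,h)$, where $x\in(\Z/N\Z)^d$ is the location and $h\ge0$ is the layer. We write $|x-y|$ for the supremum distance and $B(x,r)=\{y:|x-y|\le r\}$. Each node $v$ carries two marks, a \emph{fitness} $F_v>0$ and a \emph{growth factor} $\xi_v$. All marks are independent. The fitnesses have a common law without atoms, which is otherwise arbitrary, and the growth factors are uniform on $(0,1)$.

Initially, every pair $v=(x,h)$, $w=(y,h+1)$ has weight $W_0(v,w)=1$. Every node emits signals according to its own Poisson process of rate $1$, and a signal climbs instantly through all higher layers. Let $n_t(v)$ count the signals that started at or reached $v$ during $[0,t]$. A signal that is at $v=(x,h)$ at time $t$ moves to one of the nodes $w=(y,h+1)$ with
$$|x-y|\le \xi_v\,\big(n_t(v)/t\big)^\b .$$
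It chooses $w$ with probability proportional to $F_wW_{t-}(v,w)$, and the weight of the chosen synapse increases by $1$. No layer is affected by higher ones, so the process is well defined.

To describe the limit, we define \emph{activities} $A_h(x)$ and \emph{ranges} $\r_h(x):=\xi_{(x,h)}A_h(x)^\b$ recursively, starting from $A_0\equiv1$. We write $(x,h)\to(y,h+1)$, and call $(x,h)$ a \emph{child} of $(y,h+1)$, if $(y,h+1)$ is the fittest node of $B(x,\r_h(x))\times\{h+1\}$. Then, we put
\begin{equation}\label{eq:rec}
A_{h+1}(y):=1+\sum_{x:\,(x,h)\to(y,h+1)}A_h(x).
\end{equation}
We call the graph formed by the arrows the \emph{self-organized linkage network}. It depends on the fitnesses only through their relative order.

\begin{theorem}[Convergence]\label{thm:conv}
Almost surely, for all $v=(x,h)$ and $w=(y,h+1)$,
$$n_t(v)/t\xrightarrow{t\to\infty} A_h(x)\qquad\text{and}\qquad W_t(v,w)/t\xrightarrow{t\to\infty} A_h(x)\one\{v\to w\}.$$
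\end{theorem}

The recursion \eqref{eq:rec} also makes sense on $\Z^d$, which we regard as the case $N=\infty$. Throughout, $c$ and $C$ are positive constants that depend only on $d$ and $\b$ and may change from line to line.

\subsection{Degree distribution}
Let $D_h(y)$ be the indegree of $(y,h)$. We abbreviate $D_h=D_h(0)$ and $A_h=A_h(0)$. For $\g>1$, we put $\k:=\g/(\g-1)$.

\begin{theorem}[Degree distribution]\label{thm:deg}
For every $h\ge1$, as $N\to\infty$, the empirical distribution of the indegrees in layer $h$ converges in probability to the law of $D_h$ on $\Z^d$. This law satisfies the following bounds for all $s\ge C$.
\begin{enumerate}
\item If $\g>1$, then
$$s^{-\k}\,e^{-C(\log\log s)^2}\le\P(D_h>s)\le s^{-\k}(\log s)^C .$$
The upper bound holds for all $h$, and the lower bound for all $h\ge\log_\g\log s+C$.
\item If $\g\le1$, then $\P(D_h>s)\le\exp(-cs^{1/(d+3)})$ for all $h$.
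\end{enumerate}
\end{theorem}

Thus, the network is scale-free exactly when $\g>1$, with degree exponent $1+\k=2+1/(\g-1)$. Some condition on $h$ is needed in the lower bound, since the degrees in a given layer are bounded. Next, we show that the heavy-tailed ranges, which are assumed in \cite{HH22}, appear by themselves.

\begin{theorem}[Zipf's law and geometric clustering]\label{thm:zipf}
Let $\g>1$ and $N=\infty$. Then, uniformly in $h\ge0$ and $a\ge3$,
\begin{equation}\label{eq:trunc}
\E[A_h\wedge a]=\min\{h,\log_\g\log a\}+O(1).
\end{equation}
Moreover, as $a\to\infty$ and $|x|\to\infty$,
$$\P(A_h\ge a)=a^{-1+o(1)}\qquad\text{and}\qquad\P\big((0,h)\to(x,h+1)\big)=|x|^{-d-1/\b+o(1)},$$
uniformly in $h\ge\log_\g\log a+C$ and in $h\ge\log_\g\log|x|+C$, respectively.
\end{theorem}

\subsection{Distances}
Following the arrows from a node produces its \emph{trajectory}. Choose two nodes of layer $h$ independently and uniformly, and let $H_{N,h}$ be the number of steps until their trajectories meet. Their graph distance is $2H_{N,h}$.

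\begin{theorem}[Distances]\label{thm:dist}
For $N<\infty$, the network is almost surely a tree. Moreover,
\begin{enumerate}
\item if $\g>1$, then $\{H_{N,h}-\log_\g\log N\}_{N\ge3,\,h\ge0}$ is tight;
\item if $\g=1$ and $h$ is chosen uniformly among the first $\lceil\log N\rceil^2$ layers, then $H_{N,h}/\log N$ is tight, and $H_{N,h}\ge c\log N/\log\log N$ with high probability;
\item if $\g<1$, $\e>0$ and $h\le(\log N)^2$, then $H_{N,h}\ge N^{(1-\g)/(1+\b)-\e}$ with high probability.
\end{enumerate}
\end{theorem}

For the trajectory started at $(0,h)$, let $X_k$ be its location after $k$ steps. Let $a_k=a_k^{(h)}:=A_{h+k}(X_k)$ be the activity at that node.

\begin{theorem}[Hierarchy]\label{thm:hier}
Let $\g>1$, $N=\infty$ and $h\ge0$. There is a random variable $Z\in(0,\infty)$ such that, almost surely as $k\to\infty$,
$$\frac{\log a_k}{\g^k}\to Z,\qquad\frac{\log|X_{k+1}-X_k|}{\g^k}\to\b Z,\qquad\frac{\log D_{h+k}(X_k)}{\g^k}\to\frac Z\k .$$
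\end{theorem}

In words, far along a trajectory, a hub of degree $s$ links to a hub of degree $s^{\g+o(1)}$ at distance $s^{\b\k+o(1)}$. For $\g\ge 1$, the distances resemble those found in \cite{HH22} for the tail index $\delta=1/\g$, which is now an outcome of the dynamics. We do not determine the subpolynomial factor in Theorem \ref{thm:deg}, nor whether the law of $D_h$ converges as $h\to\infty$.

\subsection{Organization}
In Section \ref{sec:basic}, we prove Theorem \ref{thm:conv} and derive first-moment estimates. Sections \ref{sec:up} and \ref{sec:low} contain the upper and lower bounds for Theorems \ref{thm:deg} and \ref{thm:zipf}. Theorems \ref{thm:dist} and \ref{thm:hier} are proved in Sections \ref{sec:dist} and \ref{sec:hier}.

\section{Reinforcement and mass transport}\label{sec:basic}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
For $v$ in layer $0$, we have $n_t(v)/t\to1$. Suppose that $n_t(v)/t\to A_h(x)$ for $v=(x,h)$. Condition on the marks, the emission times and all decisions taken below layer $h$. This fixes the times at which signals are at $v$ and the sets from which they choose. Since $\xi_v$ is independent of $A_h(x)$, the range $\r_h(x)$ is almost surely not an integer. Hence, from some time on, the available set is $B(x,\r_h(x))\times\{h+1\}$.

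From then on, the weights $W_t(v,\cdot)$ form an urn with finitely many colors. As in \cite{AK}, this urn is the jump chain of independent Yule processes $Y_w$ with birth rates $F_w$. Each $e^{-F_wu}Y_w(u)$ has an almost surely positive and finite limit as $u\to\infty$, and the rates are distinct. Thus, the share of the fittest color tends to $1$, which proves the claim for $W_t(v,\cdot)$. Summing over the nodes of layer $h$ and adding the spontaneous signals gives the claim for $n_t$ in layer $h+1$.
\end{proof}

From now on, we only study the recursion \eqref{eq:rec}, with $N\le\infty$. We encode the fitnesses by i.i.d.\ uniform variables $U_v\in(0,1)$, where smaller means fitter. Let $\FF_h$ be generated by the fitnesses in layers up to $h$ and the growth factors in layers below $h$. The activities in layer $h$ are $\FF_h$-measurable, whereas the growth factors in layer $h$ and the fitnesses in layer $h+1$ are independent of $\FF_h$.

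We use the mass transport principle. It states that $\sum_y\E f(0,y)=\sum_x\E f(x,0)$ for every random $f\ge0$ whose law is invariant under simultaneous translation of both arguments. Since $A_h(y)$ counts the nodes whose trajectory visits $(y,h)$, it gives
\begin{equation}\label{eq:mt}
\E\big[A_h\one\{A_h\in I\}\big]=\sum_{k=0}^h\P\big(a_k^{(h-k)}\in I\big)\qquad\text{for every set $I$}.
\end{equation}
In particular, $\E A_h=h+1$, so the model on $\Z^d$ is well defined. Also, $a_{k+1}\ge a_k+1$ by \eqref{eq:rec}, and hence $a_k\ge k+1$.

\subsection{Dominant nodes}
For $0<r\le N$, we call a node with location $y$ \emph{$r$-dominant} if, within its layer, it is the fittest node of at least one of the $2^d$ cubes
$$y+\prod_{i\le d}\sigma_i\{0,\dots,\lfloor r\rfloor\},\qquad\sigma\in\{\pm1\}^d.$$
Each cube has at least $r^d$ points. Moreover, a ball of radius at least $r$ that contains $y$ contains one of these cubes. Therefore,
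\begin{equation}\label{eq:dom}
\P(\text{a given node is $r$-dominant})\le2^dr^{-d},
\end{equation}
and \emph{every node with a child of range at least $r$ is $r$-dominant}. It follows that, for $b\ge1$,
\begin{equation}\label{eq:path}
\begin{split}
A_{h+1}(y)\wedge b\le1&+\sum_{x:\,(x,h)\to(y,h+1)}(A_h(x)\wedge b)\one\{\r_h(x)<r\}\\
&+b\,\one\{(y,h+1)\text{ is $r$-dominant}\}.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:deg}; convergence]
If $(0,h)$ is not $r$-dominant, then its children are determined by the activities $A_{h-1}(x)$, $x\in B(0,r)$, and by the marks with location in $B(0,2r)$. By \eqref{eq:dom} and induction on $h$, for each $\e>0$ there is an $R$ with the following property. Except with probability $\e$, the pair $(A_h,D_h)$ equals a fixed function of the marks in $B(0,R)\times\{0,\dots,h\}$. This function is the same on $\Z^d$ and on all large tori. The claim now follows from the law of large numbers for finitely dependent fields.
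\end{proof}

\begin{lemma}[Truncated means]\label{lem:phi}
Put $\vp(b):=\sup_h\E[A_h\wedge b]$. If $\g\ge1$ and $1\le b\le N^{1/\b}$, then $\vp(b)\le C\log(2b)$. If $\g>1$, $N=\infty$ and $b\ge3$, then $\vp(b)\le\log_\g\log b+C$.
\end{lemma}
\begin{proof}
Let $b,b'\ge1$, $\e\in(0,1)$ and $r=\e b^\b\le N$. Distinguishing whether $A_h\le b$ or not, we find that
$$(A_h\wedge b')\,\P(\r_h(0)<r\mid\FF_h)\le(1-\e)(A_h\wedge b)+\e(A_h\wedge b').$$
Take expectations in \eqref{eq:path} with truncation level $b'$, and use mass transport and \eqref{eq:dom}. This gives $\vp(b')\le1+(1-\e)\vp(b)+\e\vp(b')+2^db'r^{-d}$, that is,
$$\vp(b')\le\vp(b)+\frac{1+2^d\e^{-d}b'b^{-\g}}{1-\e}.$$
The choice $b'=2b$, $\e=1/2$ proves the first claim. For the second, let $\e_j=2^{-j-1}$ and $b_{j+1}=\e_j^{d+1}b_j^\g$, with $b_0$ so large that $\log b_j\ge\g^j$ for all $j$. Then, $\vp(b_{j+1})\le\vp(b_j)+1+C2^{-j}$, so that $\vp(b_j)\le j+C$.
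\end{proof}

\subsection{Growth along a trajectory}
All estimates in this subsection are uniform in the starting layer $h$. We write $r_k:=\r_{h+k}(X_k)$. Given $\FF_{h+k}$, this range is uniform on $(0,a_k^\b)$.

\begin{lemma}[One step]\label{lem:one}
Let $\g\ge1$, $k\ge0$, $m\ge1$ and $\eta\in(0,1)$. Then,
\begin{align}
\P\big(a_k\ge m,\ a_{k+1}\le\eta^{d+1}(m^\b\wedge N)^d\big)&\le C\eta,\label{eq:slow}\\
\P\big(a_k\le m,\ a_{k+1}>m'\big)&\le C(k+1)^dm^\g\,\frac{\log(2m')}{m'}\qquad\text{for }1\le m'\le N^{1/\b}.\label{eq:fast}
\end{align}
\end{lemma}
\begin{proof}
Let $r=\eta(m^\b\wedge N)$, so that $\P(a_k\ge m,\,r_k<r)\le\eta$. Let each node of layer $h$ send a unit mass to the node that its trajectory reaches after $k+1$ steps, provided that this trajectory satisfies $r_k\ge r$ and $a_{k+1}\le\eta r^d$. Only $r$-dominant nodes receive mass, and each receives at most $\eta r^d$. By mass transport and \eqref{eq:dom}, we get $\P(r_k\ge r,\,a_{k+1}\le\eta r^d)\le2^d\eta$. This proves \eqref{eq:slow}.

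If $a_k\le m$, then $|X_{k+1}|\le(k+1)m^\b$. A union bound over the possible values of $X_{k+1}$ and Lemma \ref{lem:phi} prove \eqref{eq:fast}.
\end{proof}

\begin{lemma}[Doubly exponential growth]\label{lem:growth}
Let $\g>1$.
\begin{enumerate}
\item There are constants $C_0,t_0$ such that for $t\ge t_0$, with probability at least $1-e^{-t/2}$, we have $\log a_k\le C_0t\g^k$ for all $k$ with $C_0t\g^k\le(\log N)/\b$.
\item For every $\eta\in(0,1)$, there are $k_0,N_0$ such that for $N\ge N_0$, with probability at least $1-C\eta$, we have $a_{k_0+i}\ge\exp(\g^i)\wedge N^{(d+1/\b)/2}$ for all $i\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $M_0=e^t$ and $M_{k+1}=M_k^\g e^{t(k+1)}$, so that $\log M_k\le C_0t\g^k$. By Lemma \ref{lem:phi} and \eqref{eq:fast}, the probability that $a_k>M_k$ for one of the indices in question is at most
$$Cte^{-t}+Ct\sum_{k\ge0}(k+1)^d\g^ke^{-t(k+1)}.$$
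This is at most $e^{-t/2}$ for large $t$.

For (2), put $\eta_i=2^{-i}\eta$, $m_0=k_0$ and $m_{i+1}=\eta_i^{d+1}m_i^\g$, with $k_0$ so large that $\log m_i\ge\g^i$ for all $i$. Let $i_*\le\infty$ be the first index with $m_i^\b\ge N$. We have $a_{k_0}\ge m_0$. Hence, by \eqref{eq:slow}, the following holds with probability at least $1-C\eta$: we have $a_{k_0+i}\ge m_i$ for all $i\le i_*$, and if $N<\infty$, then also $a_{k_0+i_*+1}\ge\eta_{i_*}^{d+1}N^d$. Since $i_*\le\log_\g\log N+C$, the last bound is $N^{d-o(1)}$. It remains to note that $1/\b<d$ and that $a_k$ is increasing.
\end{proof}

\begin{proof}[Proof of \eqref{eq:trunc}]
The upper bound follows from Lemma \ref{lem:phi} and $\E A_h=h+1$. For the lower bound, put $t^{(k)}=\g^{-k}(\log a)/C_0$. By \eqref{eq:mt} and Lemma \ref{lem:growth}(1),
$$\E[A_h\wedge a]\ge\sum_{k\le h:\ t^{(k)}\ge t_0}\big(1-e^{-t^{(k)}/2}\big)\ge\min\{h,\log_\g\log a\}-C.\qedhere$$
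\end{proof}

\section{Degrees -- Upper bounds}\label{sec:up}
In this section and the next, $N=\infty$. A large indegree requires many active nodes in a small region. To rule this out, we study
$$Y_h(b):=\#\{x\in B(0,(2b)^\b):\,A_h(x)\ge b\}.$$

\begin{lemma}[No crowding]\label{lem:crowd}
Let $\g>0$, $h\ge0$, $L\ge1$ and $b=2^J$ with an integer $J\ge1$. Then,
$$\P\big(Y_h(b)>CLJ^{d+1}b^{(\g-1)_+}\big)\le Cb^Ce^{-L}.$$
\end{lemma}

We first deduce the tail bounds from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:deg}; upper bounds]
A child of $(0,h+1)$ with activity in $[2^j,2^{j+1})$ lies in $B(0,2^{(j+1)\b})$. If $(0,h+1)$ is not $2^{J\b}$-dominant, then all its children lie in $B(0,2^{J\b})$, and so
$$D_{h+1}\le C+\sum_{j=1}^JY_h(2^j).$$
We apply \eqref{eq:dom}, and Lemma \ref{lem:crowd} with $L$ a large multiple of $J$. This gives
$$\P\big(D_{h+1}>CJ^{d+3}2^{J(\g-1)_+}\big)\le C2^{-\g J}.$$
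Both upper bounds follow by taking the largest $J$ for which the threshold is at most $s$.
\end{proof}

To prove the lemma, we iterate \eqref{eq:path} downwards through the layers. In each step, half of the estimate passes to a lower truncation level.

\begin{proof}[Proof of Lemma \ref{lem:crowd}]
We use the following form of the Chernoff bound. A sum of independent $[0,1]$-valued variables with total mean $\mu$ exceeds $2\mu+L$ with probability at most $e^{-L}$.

Let $n=5J$, $\Lambda_i=B(0,(i+1)(2b)^\b)$ and $V=|\Lambda_n|\le CJ^db^\g$. For $0\le i\le n\wedge h$ and $0\le j\le J$, put
$$S_i(j):=\sum_{x\in\Lambda_i}A_{h-i}(x)\wedge2^j.$$
Fix $i<n\wedge h$ and $j\ge1$, and let $r=2^{(j-1)\b}/4$. Summing \eqref{eq:path} over $\Lambda_i$ gives
$$S_i(j)\le V+\sum_{x\in\Lambda_{i+1}}(A_{h-i-1}(x)\wedge2^j)\one\{\r_{h-i-1}(x)<r\}+2^jK,$$
where $K$ is the number of $r$-dominant nodes in $\Lambda_i\times\{h-i\}$.

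Given $\FF_{h-i-1}$, the indicators in the sum are independent. Those belonging to activities above $2^{j-1}$ have mean at most $1/4$, and we apply the Chernoff bound to these terms. We bound the other indicators by $1$. Thus, except with probability $e^{-L}$, the sum is at most
$$\tfrac12S_{i+1}(j-1)+\tfrac12S_{i+1}(j)+2^jL.$$
Next, except with probability $2^dVe^{-L}$, each of the cubes in the definition of dominance for $\Lambda_i\times\{h-i\}$ contains a node with $U\le Lr^{-d}$. Then, all nodes counted by $K$ have $U\le Lr^{-d}$. Another Chernoff bound gives $K\le2VLr^{-d}+L$, except with probability $e^{-L}$.

Altogether, except with probability $Cb^Ce^{-L}$, we have for all these $i$ and $j$ that
$$S_i(j)\le\tfrac12S_{i+1}(j-1)+\tfrac12S_{i+1}(j)+E,\qquad\text{where }E:=CLJ^db^{\g\vee1}.$$
We iterate this inequality from $(i,j)=(0,J)$ until $j=0$ or $i=n\wedge h$. If $j=0$ or $i=h$, then $S_i(j)\le V$. The remaining terminal terms are at most $bV$, and their total weight is at most
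$$\P\big(\mathrm{Bin}(n,1/2)<J\big)\le2^J(3/4)^n\le1/b.$$
Hence, $bY_h(b)\le S_0(J)\le nE+2V$, as required.
\end{proof}

\section{Degrees -- Lower bound}\label{sec:low}
Let $\g>1$. A \emph{dyadic cube} of side $s\in\{1,2,4,\dots\}$ is a set $z+\{0,\dots,s-1\}^d$ with $z\in s\Z^d$. For large $a$, let $Q_a$ be the dyadic cube with corner $z=0$ whose side $r(a)$ lies in $(a^\b/4,a^\b/2]$. We call layer $h$ \emph{$(a,n,p)$-rich} if
$$\P\Big(\#\big\{x\in Q_a:\,a\le A_h(x)\le a(\log a)^2\big\}\ge n\Big)\ge p.$$
The upper limit on the activity matters here. A more active node typically has a larger range, and then it tends to select a different target.

\begin{proposition}[All scales are populated]\label{prop:rich}
If $a\ge C$ and $h\ge\log_\g\log a+C$, then layer $h$ is $\big(a,\,a^{\g-1}e^{-C(\log\log a)^2},\,(\log a)^{-C}\big)$-rich.
\end{proposition}

Before turning to its proof, we complete the proofs of Theorems \ref{thm:deg} and \ref{thm:zipf}. For a dyadic cube $Q$ of side $s$, let $Q^+$ be the set of points within distance $2s$ of $Q$. It consists of $5^d$ translates of $Q$. We record the following observation.
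\begin{equation}\label{eq:capture}
\parbox{0.85\textwidth}{If the fittest node of $Q^+\times\{h+1\}$ has its location in $Q$, then every node of $Q\times\{h\}$ with range in $[s,2s)$ is its child.}
\end{equation}
Indeed, the ball from which such a node chooses contains $Q$ and is contained in $Q^+$.

\begin{proof}[Proof of Theorem \ref{thm:deg}; lower bound]
Define $a$ by $a^{\g-1}=s\exp(C'(\log\log s)^2)$ with a large constant $C'$, and apply Proposition \ref{prop:rich} to layer $h-1$. Given $\FF_{h-1}$, the nodes counted in the definition of richness have their range in $[r(a),2r(a))$ independently, each with probability at least $(\log a)^{-2\b}/4$. If there are as many of them as the proposition provides, then with conditional probability at least $1/2$, more than $s$ have such a range. Independently, the hypothesis of \eqref{eq:capture} holds with probability $5^{-d}$. Hence, with probability at least $c(\log a)^{-C}$, some node of $Q_a\times\{h\}$ has indegree above $s$. A union bound gives $\P(D_h>s)\ge c(\log a)^{-C}a^{-\g}$, which is the claim.
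\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zipf}]
We have already shown \eqref{eq:trunc}, which implies $\P(A_h\ge a)\le a^{-1+o(1)}$. Taking the expected count in Proposition \ref{prop:rich} gives
\begin{equation}\label{eq:window}
\P\big(a\le A_h\le a(\log a)^2\big)\ge a^{-1-o(1)}.
\end{equation}
Given the range, the target of a node is uniform in its ball, so that
$$\P\big((0,h)\to(x,h+1)\big)=\E\big[\one\{\r_h(0)\ge|x|\}/|B(0,\r_h(0))|\big].$$
This is at most $|x|^{-d}\,\P(A_h\ge|x|^{1/\b})$. For the lower bound, we use \eqref{eq:window} with $a=(2|x|)^{1/\b}$. On that event, the range lies in $[|x|,2|x|)$ with conditional probability at least $(\log a)^{-2\b}/2$.
\end{proof}

\subsection{Reaching a prescribed scale}
Proposition \ref{prop:rich} rests on two lemmas. The first provides one populated scale, over whose value we have little control. The second passes from a populated scale to a whole interval of larger ones.

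\begin{lemma}[Seed]\label{lem:seed}
For every $a_*\ge C$, there are $a^*,h_*<\infty$ such that every layer $h\ge h_*$ is $\big(a,\,a^{\g-1}(\log a)^{-3},\,(\log a)^{-d-5}\big)$-rich for some $a\in[a_*,a^*]$, which may depend on $h$.
\end{lemma}

We put
$$\theta:=\frac{\b(\g-1)}{2(1+\b)}\qquad\text{and}\qquad\e_0:=\frac{\b(\g-1)}4,$$
and note that $\g-\theta>1$.

\begin{lemma}[Transfer]\label{lem:step}
There is a constant $c_1\in(0,1)$ with the following property. Suppose that layer $h$ is $(a,n,p)$-rich, where $a\ge C$ and $p\ge a^{-\e_0}$. If
$$a^{\g-\theta}\le a'\le\frac{na}{32(\log a)^{2\b}},$$
then layer $h+1$ is $\big(a',\,c_1p\,(a'/a)^\g,\,c_1p\big)$-rich.
\end{lemma}

We now steer from the unknown seed to a given scale. To this end, we slow down the growth for a suitable period and then release it.

\begin{proof}[Proof of Proposition \ref{prop:rich}]
We use logarithmic coordinates. Fix a large constant $a_*$, and take $a^*,h_*$ from Lemma \ref{lem:seed}. Put $u=\log a$ and $\ell=\lceil\log_\g u\rceil$, and assume that $h-\ell\ge h_*$. Let $e^{x_0}\in[a_*,a^*]$ be the seed scale for layer $h-\ell$. We consider sequences
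$$x_{k+1}=\g x_k-z_k,$$
and call them \emph{admissible} if, with $z_{-1}=0$ and a large constant $C_1$,
\begin{equation}\label{eq:adm}
z_{k-1}+C_1\log x_k\le z_k\le\theta x_k\qquad\text{for all }k\ge0.
\end{equation}
The constant $C_1$ is chosen before $a_*$. Put $p_k=c_1^kx_0^{-d-5}$. We claim that for an admissible sequence,
\begin{equation}\label{eq:ind}
\text{layer $h-\ell+k$ is }\big(e^{x_k},\,p_ke^{(\g-1)x_k-z_{k-1}},\,p_k\big)\text{-rich}.
\end{equation}
For $k=0$, this follows from Lemma \ref{lem:seed}. Since $x_k\ge(\g-\theta)^kx_0$, we have $\log(1/p_k)\le C\log x_k$, and thus $p_k\ge e^{-\e_0x_k}$. The two conditions on $a'=e^{x_{k+1}}$ in Lemma \ref{lem:step} read
$$z_k\le\theta x_k\qquad\text{and}\qquad z_k\ge z_{k-1}+\log(32x_k^{2\b}/p_k).$$
Both follow from \eqref{eq:adm}. As $\g(x_{k+1}-x_k)=(\g-1)x_{k+1}-z_k$, the lemma gives \eqref{eq:ind} for $k+1$.

Next, for a parameter $t\ge0$, we choose
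$$z_k=\min\{\theta x_k,\ t+g_k\},\qquad\text{where }g_k=C_1\sum_{i=0}^k\log(\g^ix_0).$$
This choice is admissible. If $z_k=t+g_k$, then \eqref{eq:adm} follows from $x_k\le\g^kx_0$. If $z_k=\theta x_k$, then it follows from $z_{k-1}\le\theta x_k/(\g-\theta)$ and the fact that $x_k\ge\log a_*$ is large.

The endpoint $x_\ell$ depends continuously on $t$. For $t=0$,
$$x_\ell\ge\g^\ell\Big(x_0-\sum_{k\ge0}\g^{-k-1}g_k\Big)\ge\g^\ell(x_0-C\log x_0)\ge\g^\ell\ge u.$$
Choose a constant $m$ with $(1-\theta/\g)^m\log a^*\le1/\g$, and put $t_1=\theta\g^m\log a^*$. For $t=t_1$, we have $z_k=\theta x_k$ for all $k<m$, so that $x_m\le\g^{m-1}$. If $a$ is so large that $\ell\ge m$, then $x_\ell\le\g^{\ell-1}<u$. Hence, $x_\ell=u$ for some $t\in[0,t_1]$. For this value, $z_{\ell-1}\le t_1+g_{\ell-1}\le C\ell^2$ and $p_\ell\ge u^{-C}$. The proposition is now \eqref{eq:ind} with $k=\ell$.
\end{proof}

\subsection{Proof of the seed and transfer lemmas}

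\begin{proof}[Proof of Lemma \ref{lem:seed}]
Let $k=h_*=\lceil2a_*\rceil$ and $h\ge k$. Then, $a_k^{(h-k)}>2a_*$. By Lemma \ref{lem:growth}(1), there is an $a^*$, independent of $h$, such that $a_k^{(h-k)}\le a^*$ with probability at least $1/2$. Since $\sum_{j\ge1}1/(4j^2)<1/2$, some $a=2^j\in[a_*,a^*]$ satisfies $\P(a\le a_k^{(h-k)}<2a)\ge1/(4j^2)$.

Let $Y$ be the number of $x\in Q_a$ with $a\le A_h(x)<2a$. By \eqref{eq:mt}, we have $\E Y\ge cj^{-2}a^{\g-1}$. On the other hand, $Y\le a^\g$, and Lemma \ref{lem:crowd} shows that $Y\le Cj^{d+2}a^{\g-1}$ except with probability $a^{-\g}$. Therefore,
$$\E Y\le\tfrac12\E Y+Cj^{d+2}a^{\g-1}\,\P\big(Y\ge\tfrac12\E Y\big)+1.$$
For large $a_*$, this gives $\P(Y\ge\E Y/2)\ge cj^{-d-4}$, which implies the claim.
\end{proof}

In Lemma \ref{lem:step}, we only know a lower bound on the activity that is present in $Q_a$. Nevertheless, we have to produce a node whose activity is close to $a'$. We therefore look for a locally smallest cube that can supply the amount $a'$, and shield its fittest node from long links.

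\begin{proof}[Proof of Lemma \ref{lem:step}]
Write $r=r(a)$, and abbreviate $A(x)=A_h(x)$ and $\r(x)=\r_h(x)$. It suffices to prove that
\begin{equation}\label{eq:onenode}
\P\big(a'\le A_{h+1}(y)\le a'(\log a')^2\text{ for some }y\in B(0,10r)\big)\ge cp.
\end{equation}
Indeed, $Q_{a'}$ contains $M\ge c(a'/a)^\g$ disjoint translates of $B(0,10r)$. Moreover, among $M$ events of probability at least $q$, at least $qM/2$ occur with probability at least $q/2$.

\smallskip\noindent\emph{Step 1: Selecting a cube.}
For a dyadic cube $Q$ of side $s$, put
$$w(Q):=\sum_{x\in Q}A(x)\,\frac s{A(x)^\b}\,\one\{2s\le A(x)^\b,\ A(x)\le a'\}.$$
Here, $s/A(x)^\b$ is the conditional probability that $\r(x)\in[s,2s)$. We call $Q$ \emph{heavy} if $w(Q)\ge8a'$. Cubes of side $1$ are never heavy. Each node counted in the definition of richness contributes at least $a(\log a)^{-2\b}/4$ to $w(Q_a)$. Hence, $Q_a$ is heavy with probability at least $p$.

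On this event, we start from $Q_a$ and repeat the following move as long as possible. If the current cube has side $s$, we pass to a heavy cube of smaller side within distance $4s$, chosen by some fixed rule. As the sides decrease geometrically, we end at an $\FF_h$-measurable heavy cube $Q\subset B(0,10r)$ of side $s\in[2,r]$. By construction,
\begin{equation}\label{eq:min}
w(Q')<8a'\quad\text{for all dyadic cubes $Q'$ of side less than $s$ within distance $4s$ of $Q$.}
\end{equation}

\smallskip\noindent\emph{Step 2: Shielding.}
Let $(y,h+1)$ be the fittest node of $Q\times\{h+1\}$. Let $G$ be the event that it is also the fittest node of $Q^+\times\{h+1\}$, while each of the $2^d$ cubes $Q+3s\sigma$, $\sigma\in\{\pm1\}^d$, contains a fitter node of layer $h+1$. This event concerns the order of the maximal fitnesses in $5^d+2^d$ disjoint cubes of equal size. Thus, $\P(G\mid\FF_h)\ge1/(5^d+2^d)!$. On $G$, the node $(y,h+1)$ is not $4s$-dominant, so all its children have range less than $4s$.

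\smallskip\noindent\emph{Step 3: The incoming activity.}
Condition on $\FF_h$ and on the fitnesses in layer $h+1$, and consider
\begin{align*}
Y^-&:=\sum_{x\in Q}A(x)\one\{2s\le A(x)^\b,\ A(x)\le a',\ s\le\r(x)<2s\},\\
Y^+&:=\sum_xA(x)\one\{A(x)\le a',\ |x-y|\le\r(x)<4s\}.
\end{align*}
The sum $Y^-$ has mean $w(Q)\ge8a'$ and variance at most $a'w(Q)$. By Chebyshev's inequality, $Y^-\ge a'$ with probability at least $1/2$.

The terms of $Y^+$ with $\r(x)<2$ contribute at most $3^da'$. Now, let $t\in\{2,4,\dots,2s\}$ and $t'=(t\wedge s)/2$. The conditional probability that $\r(x)\in[t,2t)$ is at most
$$\frac t{A(x)^\b}\one\{t<A(x)^\b\}\le\frac{4t'}{A(x)^\b}\one\{2t'\le A(x)^\b\}.$$
So, the terms with $\r(x)\in[t,2t)$ have mean at most $4\sum_{Q'}w(Q')$, where $Q'$ runs through the dyadic cubes of side $t'$ that meet $B(y,2t)$. There are at most $C$ such cubes, and \eqref{eq:min} applies to all of them. Summing over $t$ shows that $Y^+$ has mean at most $Ca'\log a$. By Markov's inequality, after enlarging $C$, we have $Y^+\le Ca'\log a$ with probability at least $3/4$.

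Combining the three steps, the following holds with probability at least $cp$: the cube $Q_a$ is heavy, $G$ occurs, $Y^-\ge a'$ and $Y^+\le Ca'\log a$.

\smallskip\noindent\emph{Step 4: Very active children.}
Let $G'$ be the event that some $x\in B(0,14r)$ has $A(x)>a'$ and $\r(x)<4r$. By Lemma \ref{lem:phi}, the bound $a'\ge a^{\g-\theta}$ and the choice of $\theta$,
$$\P(G')\le Ca^\g\cdot\frac{\log a'}{a'}\cdot\frac{a^\b}{(a')^\b}\le Ca^{-2\e_0}\log a.$$
For large $a$, this is negligible compared to $p$. Finally, on $G\setminus G'$, observation \eqref{eq:capture} and Step 2 give $Y^-\le A_{h+1}(y)\le1+Y^+$. This proves \eqref{eq:onenode}.
\end{proof}

\section{Distances}\label{sec:dist}
Let $N<\infty$. Two trajectories meet in the next step if both of their ranges are at least $N/2$, since both then see the whole layer. Once both activities exceed $N^{1/\b}$, this happens in each step with conditional probability at least $1/4$. As $a_k\ge k+1$, any two trajectories meet almost surely, so the network is a tree. The same argument shows that $\{H_{N,h}\}_{h\ge0}$ is tight for each fixed $N$. It therefore suffices to consider $N\to\infty$.

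For the lower bounds, we note that two uniform starting points are unlikely to lie within distance $o(N)$ of each other.

\subsection{Proof for $\g>1$}
Fix $t\ge t_0$, and let $k$ be the largest integer with $C_0t\g^k\le(\log N)/(2\b)$. By Lemma \ref{lem:growth}(1), with probability at least $1-2e^{-t/2}$, each of the two trajectories moves at most $k\sqrt N$ during its first $k$ steps. Thus, $\P(H_{N,h}\le k)\le2e^{-t/2}+o(1)$, where $k\ge\log_\g\log N-\log_\g t-C$.

Conversely, fix $\eta\in(0,1)$, and let $k=k_0+\lceil\log_\g(d\log N)\rceil$ with $k_0$ from Lemma \ref{lem:growth}(2). With probability at least $1-C\eta$, both trajectories satisfy $a_k^\b\ge N^{(\g+1)/2}$. In that case, both ranges exceed $N$ with probability $1-o(1)$. Hence, $\P(H_{N,h}>k+1)\le C\eta+o(1)$. All these estimates are uniform in $h$.\qed

\subsection{Proof for $\g=1$}
Let $M=\lceil\log N\rceil^2$ and $b=N^{1/\b}$, and let $T_h$ be the first $k$ with $a_k^{(h)}>b$. By \eqref{eq:mt} and Lemma \ref{lem:phi},
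$$\frac1M\sum_{h<M}\E[T_h\wedge M]=\frac1M\sum_{h,k<M}\P\big(a_k^{(h)}\le b\big)\le\frac1M\sum_{n<2M}\E[A_n\wedge b]\le C\log N.$$
Markov's inequality shows that $T_h/\log N$ is tight when $h$ is uniform. Together with the observation at the start of this section, this proves the upper bound.

For the lower bound, put $M_k=(\log N)^{(d+3)(k+1)}$ and $K=\lfloor c\log N/\log\log N\rfloor$, with $c$ so small that $M_K^\b\le\sqrt N$. By Lemma \ref{lem:phi}, we have $\P(a_0>M_0)=o(1)$. By \eqref{eq:fast}, we have $\P(a_k\le M_k,\,a_{k+1}>M_{k+1})\le C(\log N)^{-2}$ for $k<K$. Hence, with high probability, both trajectories move at most $K\sqrt N$ during their first $K$ steps.\qed

\subsection{Proof for $\g<1$}
Define $\lambda_0=1$ and $\lambda_{n+1}=\lambda_n+2(n+1)^\b\lambda_n^\g$. We claim that no trajectory moves further than $(\lambda_n-1)/2$ within the layers $0,\dots,n$. If this holds for $n$, then $A_n\le(n+1)\lambda_n^d$ everywhere. All ranges in layer $n$ are then at most $(n+1)^\b\lambda_n^\g$, which gives the claim for $n+1$.

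By concavity, $\lambda_{n+1}^{1-\g}\le\lambda_n^{1-\g}+2(n+1)^\b$, so that $\lambda_n^{1-\g}\le1+2n^{1+\b}$. The distance between the two starting points is thus at most $C(1+h+H_{N,h})^{(1+\b)/(1-\g)}$. This completes the proof of Theorem \ref{thm:dist}.\qed

\section{Hierarchy}\label{sec:hier}

\begin{proof}[Proof of Theorem \ref{thm:hier}]
By Lemma \ref{lem:growth}, almost surely, $\g^{-k}\log a_k$ is bounded away from $0$ and $\infty$ for large $k$. In particular, for all large $k$, we have $m\le a_k<2m$ for some $m=2^j$ with $k^3\le j\le\g^{2k}$. Fix a large $k$ and such an $m$, and put $\eta=e^{-k^2}$. We claim that, with probability at most $C^k\eta$, the event $\{m\le a_k<2m\}$ occurs and one of the following bounds fails:
\begin{align}
\eta^{d+1}m^\g&\le a_{k+1}\le m^\g/\eta,\label{eq:h1}\\
\eta^2m^\b&\le|X_{k+1}-X_k|\le(2m)^\b,\label{eq:h2}\\
\eta^{d+1}m^{\g-1}&\le D_{h+k+1}(X_{k+1})\le m^{\g-1}/\eta.\label{eq:h3}
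\end{align}

For \eqref{eq:h1}, this is Lemma \ref{lem:one}. For the other bounds, we may assume that $r_k\ge\eta m^\b$, at the cost of probability $\eta$. Then, \eqref{eq:h2} follows because $X_{k+1}$ is conditionally uniform on $B(X_k,r_k)$ and $\eta^2m^\b\ge1$. The upper bound in \eqref{eq:h3} follows from Theorem \ref{thm:deg} and a union bound over $B(0,(k+1)(2m)^\b)$.

For the lower bound in \eqref{eq:h3}, let each node of layer $h$ send a unit mass to the node reached after $k+1$ steps, provided that its trajectory has $a_k<2m$ and $r_k\ge\eta m^\b$ and violates this bound. Only $\eta m^\b$-dominant nodes receive mass. Each receives less than $2m$ through each of fewer than $\eta^{d+1}m^{\g-1}$ children. By mass transport and \eqref{eq:dom}, the probability of sending mass is at most $2^{d+1}\eta$. This proves the claim.

Since $\sum_k\g^{2k}C^ke^{-k^2}<\infty$, the Borel--Cantelli lemma shows that, almost surely,
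\begin{align*}
\log a_{k+1}&=\g\log a_k+O(k^2),\\
\log|X_{k+1}-X_k|&=\b\log a_k+O(k^2),\\
\log D_{h+k+1}(X_{k+1})&=(\g-1)\log a_k+O(k^2).
\end{align*}
By the first relation, $\g^{-k}\log a_k$ converges. Its limit $Z$ lies in $(0,\infty)$ by the first sentence of the proof. The other two relations give the remaining limits.
\end{proof}

\end{document}
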